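# A short proof of Lascoux's Pfaffian trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $z_{ij}$ be antisymmetric and satisfy the Plücker relations, and let $g_{ij}$ be symmetric. Lascoux showed that $\operatorname{Pf}(z_{ij}g_{ij})$ is diagonal in Young's bases, and that it can be recovered by antisymmetrizing a single diagonal term. We give an elementary proof that quotes no result from representation theory and determines all constants. It rests on one observation: Young's basis vectors are averages over perfect matchings, and the recursion defining them is the average of a three-term Plücker relation.

## 1. Previous work and what is new

Sundquist [6] evaluated $\operatorname{Pf}\big((a_i-a_j)/(x_i+x_j)\big)$. Okada [5] and Ishikawa, Okada, Tagawa and Zeng [2] evaluated related Pfaffians with special entries. The formula for general $z$ and $g$ is the main theorem of Lascoux [3] (Theorem 6 of the arXiv version). His sequel [4] deduces from it an expansion of Hankel Pfaffians in Kazhdan–Lusztig bases. The only earlier proof of the general formula that I know is the one in [3].

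That proof uses Young's theory of the group algebra of $S_n$. It obtains the formula up to proportionality and then appeals to the normalization of the bases. The contribution of this note is a proof that needs none of this theory.

| Used in [3] | Replaced here by |
|---|---|
| Young's matrix units and the Yang–Baxter construction of his basis | reconnecting two arcs of a matching |
| The standard basis theorem, and the identification of Plücker monomials with a Specht module | the same reconnection, and leading monomials |
| A Cauchy-type decomposition of the antisymmetrizer, and the effect of the sign twist on matrix units | comparing one coefficient in $s_iP=-P$, where $P$ is the Pfaffian |
| Irreducibility of Specht modules, and normalization of the bases | divisibility by $a_i-a_j$, and a trace |

Several ingredients are known. The use of alternation, and the idea of reading off one extreme coefficient as a determinant, are Lascoux's. For $z_{ij}=a_i-a_j$, our averages are scalar multiples of the polynomials $\chi_B$ of Filmus [1, §3]. Equation (6) below is Young's seminormal form, and §3.3 is Schur's averaging argument. We prove all of these facts in the form in which we use them.

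## 2. Statement

Let $n=2m\ge2$. Let $A$ be the commutative $\mathbb Q$-algebra generated by $z_{ij}=-z_{ji}$, for distinct $i,j\in\{1,\dots,n\}$, subject to the Plücker relations
$$
z_{ij}z_{kl}-z_{ik}z_{jl}+z_{il}z_{jk}=0\qquad(i,j,k,l\text{ distinct}).
$$
Let $B$ be the polynomial ring over $\mathbb Q$ in indeterminates $g_{ij}=g_{ji}$. We work in $A\otimes B$, so the results specialize to any such families in any commutative $\mathbb Q$-algebra.

The group $S_n$ permutes indices in $A$ and in $B$, and acts diagonally on $A\otimes B$. Let $s_i$ be the transposition of $i$ and $i+1$, and put
$$
\nabla=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma .
$$

**The Pfaffian.** A *matching* $M$ is a partition of $\{1,\dots,n\}$ into arcs $(i_1,j_1),\dots,(i_m,j_m)$ with $i_k<j_k$. Put $z_M=\prod_k z_{i_kj_k}$ and $g_M=\prod_k g_{i_kj_k}$. Let $\operatorname{sgn}(M)$ be the sign of the permutation $i_1j_1\cdots i_mj_m$. Then
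$$
P:=\operatorname{Pf}(z_{ij}g_{ij})=\sum_M\operatorname{sgn}(M)\,z_Mg_M .
$$
Like every Pfaffian, $P$ is alternating in its indices:
$$
\sigma P=\operatorname{sgn}(\sigma)P. \tag{1}
$$

**Tableaux.** Encode a standard tableau of shape $(m,m)$ by the word whose $j$-th letter is $U$ if $j$ is in the first row and $D$ otherwise. This gives the *Dyck words*: words with $m$ letters of each kind in which no prefix has more $D$'s than $U$'s. Let $d$ be their number, and put $\zeta=(UD)^m$ and $\aleph=U^mD^m$.

Draw an *$i$-edge* $t\to u$ between Dyck words when
$$
t=p\,DU\,q,\qquad u=p\,UD\,q,\qquad p\text{ has length }i-1 .
$$
Its *height* is $h=1+\#_U(p)-\#_D(p)$. This is the diagonal distance between $i$ and $i+1$ in either tableau. For each $i$, a word lies on at most one $i$-edge.

Every Dyck word other than $\aleph$ contains $DU$, and every one other than $\zeta$ contains $UUD$. Each edge lowers the sum of the positions of the $U$'s by one. Hence every $t$ lies on a directed path from $\zeta$ to $\aleph$, all directed paths from $\zeta$ to $t$ have the same length $\ell(t)$, and $\ell(\aleph)=\binom m2$.

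**Young polynomials.** Following [3, §§2.3 and 8], start from
$$
Y_\zeta=z_{12}z_{34}\cdots z_{n-1,n},\qquad G_\aleph=\det(g_{j,m+k})_{1\le j,k\le m},
$$
and require, for every $i$-edge $t\to u$ of height $h$,
$$
Y_u=\Big(s_i-\frac1h\Big)Y_t,\qquad G_t=\Big(s_i-\frac1h\Big)G_u. \tag{2}
$$
These conditions have at most one solution. The proof will also show that they have one. In Lascoux's notation, $Y_t=\mathfrak Y^z(t)$ and $G_t=\mathfrak Y^g(t^\sim)$, where $t^\sim$ is the transposed tableau. Transposition reverses the edges, which is why the two recursions run in opposite directions.

**Theorem (Lascoux).** *We have*
$$
P=\sum_t(-1)^{\ell(t)}\,Y_tG_t, \tag{3}
$$
*where $t$ runs over the standard tableaux of shape $(m,m)$. Moreover, for every such tableau $w$,*
$$
P=(-1)^{\ell(w)}\,d\;\nabla(Y_wG_w). \tag{4}
$$

Lascoux states (4) for $w=\aleph$ and remarks that any tableau can be used. The arXiv version of [3] omits the factor $(-1)^{\ell(\aleph)}=(-1)^{\binom m2}$. The example in §4 shows that it is needed.

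## 3. Proof

### 3.1. Young polynomials are averages

The *type* of a matching is the Dyck word with $U$ at the left endpoints of its arcs and $D$ at the right endpoints. Every Dyck word occurs: take the columns of its tableau as arcs. Define
$$
y_t=\text{the average of }z_M\text{ over all matchings }M\text{ of type }t .
$$
Let $V\subset A$ be the linear span of all the $z_M$. Since differences satisfy the Plücker relations, $z_{ij}\mapsto a_i-a_j$ defines an $S_n$-equivariant homomorphism $\varphi:A\to\mathbb Q[a_1,\dots,a_n]$.

**Lemma.**

(a) *If $t\to u$ is an $i$-edge of height $h$, then $y_u=(s_i-1/h)\,y_t$.*

(b) *If $w$ lies on no $i$-edge, then $s_iy_w=\pm y_w$.*

(c) *The $y_t$ form a basis of $V$, and $\varphi$ is injective on $V$.*

*Proof.* (a) Let $\mathcal N$ be the set of matchings of type $u$ that contain the arc $(i,i+1)$. Each $N\in\mathcal N$ has exactly $h-1$ arcs $(j,k)$ with $j<i<i+1<k$. Choose one, and reconnect these four points in the two other ways:
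$$
M':\ (j,i),\ (i+1,k);\qquad\qquad M'':\ (j,i+1),\ (i,k).
$$
As $N$ and the chosen arc vary, $M'$ runs exactly once through the matchings of type $t$, and $M''$ runs exactly once through the matchings of type $u$ outside $\mathcal N$. In both cases the inverse map joins $i$ to $i+1$ and joins their former partners to each other. In particular, $\mathcal N$ contains a fraction $1/h$ of the matchings of type $u$.

By inspection and by the Plücker relation for $j,i,i+1,k$,
$$
z_{M''}=s_iz_{M'},\qquad z_N=z_{M''}-z_{M'}. \tag{5}
$$
Average (5) over all choices of $N$ and the arc. The monomials of type $u$ outside $\mathcal N$ have average $s_iy_t$, and those in $\mathcal N$ have average $s_iy_t-y_t$. Hence $y_u=s_iy_t-y_t/h$.

(b) If the letters of $w$ at $i$ and $i+1$ are equal, then $s_i$ permutes the monomials $z_M$ of type $w$, so it fixes $y_w$. Otherwise, since $w$ lies on no $i$-edge, these letters are $UD$ and are preceded by equally many $U$'s and $D$'s. Every matching of type $w$ then contains $(i,i+1)$, so $s_iy_w=-y_w$.

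(c) From (a) and $s_i^2=1$ we get
$$
s_iy_t=y_u+\frac1h\,y_t,\qquad s_iy_u=-\frac1h\,y_u+\Big(1-\frac1{h^2}\Big)y_t. \tag{6}
$$
Together with (b), this shows that the span of the $y_t$ is stable under $S_n$. It contains $y_\zeta=z_{12}z_{34}\cdots z_{n-1,n}$, whose orbit contains every $z_M$. So it equals $V$.

Order monomials lexicographically, with $a_1>\dots>a_n$. If $M$ has type $t$, the leading term of $\varphi(z_M)$ is $\prod_{j:\,t_j=U}a_j$. The same is therefore true of $\varphi(y_t)$. These leading terms are distinct for distinct $t$, so the $\varphi(y_t)$ are linearly independent. ∎

Since $y_\zeta=Y_\zeta$, part (a) says that the first recursion in (2) has the solution $Y_t=y_t$.

### 3.2. Proof of (3)

Since $P\in V\otimes B$, there are unique $C_t\in B$ with
$$
P=\sum_tY_tC_t .
$$
We show that the polynomials $(-1)^{\ell(t)}C_t$ satisfy the conditions defining $G_t$.

*Initial value.* The coefficient of $a_1\cdots a_m$ in $\varphi(z_M)$ is $1$ if $M$ has type $\aleph$. Otherwise it is $0$, because $M$ then has an arc inside $\{m+1,\dots,n\}$. Extracting this coefficient from $(\varphi\otimes1)P$ gives
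$$
C_\aleph=\sum_{M\text{ of type }\aleph}\operatorname{sgn}(M)\,g_M .
$$
These matchings have arcs $(j,m+\pi(j))$ with $\pi\in S_m$. The sequence $1,\,m+\pi(1),\,2,\,m+\pi(2),\dots$ has $\binom m2+\operatorname{inv}(\pi)$ inversions. Thus $C_\aleph=(-1)^{\ell(\aleph)}G_\aleph$.

*Recursion.* By (1), $(s_i\otimes1)P=-(1\otimes s_i)P$. That is,
$$
\sum_w(s_iY_w)\,C_w=-\sum_wY_w\,(s_iC_w).
$$
Let $t\to u$ be an $i$-edge of height $h$, and compare the coefficients of $Y_u$. By (6) and part (b) of the Lemma, only $w=t$ and $w=u$ contribute on the left. We obtain $C_t-C_u/h=-s_iC_u$, or
$$
C_t=-\Big(s_i-\frac1h\Big)C_u .
$$
Since $\ell(u)=\ell(t)+1$, the second recursion in (2) has the solution $G_t=(-1)^{\ell(t)}C_t$. This proves (3). ∎

### 3.3. Proof of (4)

Let $E:V\to V$ be linear, and put $\bar E=\frac1{n!}\sum_\sigma\sigma E\sigma^{-1}$. This map commutes with $S_n$, so $\bar EY_\zeta$, like $Y_\zeta$, is negated by each of $s_1,s_3,\dots,s_{n-1}$. The polynomial $\varphi(\bar EY_\zeta)$ is therefore divisible by
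$$
(a_1-a_2)(a_3-a_4)\cdots(a_{n-1}-a_n)=\varphi(Y_\zeta).
$$
It has degree at most $m$, so the quotient is a constant $\lambda$. By injectivity, $\bar EY_\zeta=\lambda Y_\zeta$. The orbit of $Y_\zeta$ spans $V$, so $\bar E=\lambda\cdot\mathrm{id}$. Taking traces gives $\lambda=\operatorname{tr}(E)/d$.

By (1), $\operatorname{sgn}(\sigma)\,(\sigma\otimes\sigma)(E\otimes1)P=(\sigma E\sigma^{-1}\otimes1)P$. Averaging over $\sigma$ gives
$$
\nabla\big((E\otimes1)P\big)=(\bar E\otimes1)P=\frac{\operatorname{tr}E}{d}\,P. \tag{7}
$$
Now let $E$ fix $Y_w$ and kill the other $Y_t$. Then $\operatorname{tr}E=1$, and $(E\otimes1)P=(-1)^{\ell(w)}Y_wG_w$ by (3). So (7) is (4). ∎

## 4. Two complements

**The Specht form.** Lascoux also remarks that Specht polynomials can replace Young polynomials in (4). Precisely, if $w$ has rows $b_1<\dots<b_m$ and $c_1<\dots<c_m$, then
$$
P=(-1)^{\ell(w)}\,d\;\nabla\Big(z_{b_1c_1}\cdots z_{b_mc_m}\,\det(g_{b_jc_k})_{1\le j,k\le m}\Big).
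$$
For $w=\aleph$, apply (7) to the map $E$ that sends $Y_\aleph$ to $z_{1,m+1}\cdots z_{m,n}$ and kills the other $Y_t$. Its trace is the coefficient of $Y_\aleph$ in this monomial, which is $1$ by the coefficient extraction in §3.2. Moving $w$ along an $i$-edge applies $s_i$ to the argument of $\nabla$. Since $\nabla s_i=-\nabla$, the formula follows for all $w$.

**The case $m=2$ and the sign in (4).** Put
$$
(\alpha,\beta,\gamma)=(z_{12}z_{34},\,-z_{13}z_{24},\,z_{14}z_{23}),\qquad
(\alpha',\beta',\gamma')=(g_{12}g_{34},\,g_{13}g_{24},\,g_{14}g_{23}).
$$
Then $\alpha+\beta+\gamma=0$, $P=\alpha\alpha'+\beta\beta'+\gamma\gamma'$ and $d=2$. The recursions (2) give
$$
Y_\zeta G_\zeta=\alpha\alpha'+\tfrac12(\beta+\gamma)(\beta'+\gamma'),\qquad
Y_\aleph G_\aleph=-\tfrac12(\beta-\gamma)(\beta'-\gamma').
$$
Their difference is $P$, as (3) asserts. On these bilinear expressions, $\nabla$ averages over simultaneous permutations of the two triples. Hence
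$$
2\,\nabla(Y_\aleph G_\aleph)=-\frac13\sum_{\text{cyclic}}(\beta-\gamma)(\beta'-\gamma')
=-P+\frac13(\alpha+\beta+\gamma)(\alpha'+\beta'+\gamma')=-P .
$$
So the sign in (4) cannot be dropped.

## References

1. Y. Filmus, *An orthogonal basis for functions over a slice of the Boolean hypercube*, Electron. J. Combin. 23(1) (2016), P1.23; arXiv:1406.0142.
2. M. Ishikawa, S. Okada, H. Tagawa and J. Zeng, *Generalizations of Cauchy's determinant and Schur's Pfaffian*, Adv. in Appl. Math. 36 (2006), 251–287.
3. A. Lascoux, *Pfaffians and representations of the symmetric group*, Acta Math. Sin. (Engl. Ser.) 25 (2009); arXiv:math/0610510. Section and theorem numbers refer to the arXiv version.
4. A. Lascoux, *Hankel Pfaffians, discriminants and Kazhdan–Lusztig bases*, arXiv:1103.4971 (2011).
5. S. Okada, *Applications of minor summation formulas to rectangular-shaped representations of classical groups*, J. Algebra 205 (1998), 337–367.
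6. T. Sundquist, *Two variable Pfaffian identities and symmetric functions*, J. Algebraic Combin. 5 (1996), 135–148.
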